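\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\ddc}{dd^c}
\newcommand{\osc}{\operatorname{Osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{LemA}{Lemma A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of continuity for Hessian equations]
{A short proof of continuity for complex Hessian equations with Orlicz densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

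\begin{document}

\begin{abstract}
Fang proved a uniform estimate, the existence of continuous solutions and the
continuity of bounded solutions for the complex $m$-Hessian equation on a compact
Hermitian $n$-fold, when the density $f$ is such that $f^{n/m}$ satisfies
Ko{\l}odziej's integrability condition. We give a short proof of these results
which does not pass through the $L^p$ theory. Its main step builds a subsolution
as a uniformly convergent series of smooth functions, each obtained from Yau's
theorem on a flat torus. For $n\ge2$ the same proof allows
$f^{n/m}\in L(\log L)^n(\log\log L)^p$ with $p>n-1$, instead of $p>n$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$, $\omega$
is a Hermitian metric, and $dV_X$ is a smooth volume form of total mass one. Given
an integer $1\le m\le n$, a number $\lambda\ge0$ and a density $f\ge0$, we consider
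the equation
\begin{equation}\tag{Hessian}\label{eq:Hess}
(\omega+\ddc u)^m\wedge\omega^{n-m}=c\,e^{\lambda u}f\,dV_X .
\end{equation}
The unknowns are an $(\omega,m)$-subharmonic function $u$ and a constant $c>0$. We
assume that $f^{n/m}$ lies in an Orlicz space $L^\chi$ whose weight satisfies
Ko{\l}odziej's condition:
\begin{equation}\tag{K}\label{eq:K}
\chi(t)\underset{t\to+\infty}{\sim}
t\,\bigl(\log(t+1)\bigr)^n\,\bigl(h(\log\log(t+3))\bigr)^n,
\qquad h>0,\quad \int^{+\infty}\frac{ds}{h(s)}<+\infty .
\end{equation}

For smooth positive $f$, the equation was solved by Yau \cite{Yau78} when $m=n$
and $\omega$ is K\"ahler, and by Sz\'ekelyhidi \cite{Sze18} and Zhang \cite{Zha17}
in general. Condition \eqref{eq:K} comes from Ko{\l}odziej's work on the
Monge--Amp\`ere equation \cite{Kol98}. Densities in $L^p$, $p>n/m$, were treated by
Dinew--Ko{\l}odziej \cite{DK14} on K\"ahler manifolds and by Ko{\l}odziej--Nguyen
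\cite{KN16} on Hermitian manifolds; see \cite{GL25a,PSWZ25} for degenerate
reference forms. Guedj--Lu \cite{GL25a,GL25b} obtained the a priori estimate under
\eqref{eq:K} for smooth solutions. Theorems B and C below are due to Fang
\cite{Fan25}.

Fang's proof rests on a subsolution lemma. It is derived, following \cite{GL25b},
from Ko{\l}odziej's $L^p$ estimate, Cegrell's solution of the Dirichlet problem in
the class $\mathcal F$, and exponential integrability in that class. The passage to
the Hessian equation then uses envelopes and their $C^{1,1}$ regularity, mixed
inequalities for non-smooth potentials, lower bounds for Monge--Amp\`ere volumes,
and the $L^p$ existence and stability theorems of \cite{KN16}. The recent treatment
of the case $m=n$ by Dang--Zhang--Zhou \cite{DZZ26} also relies on Cegrell's theory
and on envelopes.

The proof given here uses none of these tools, and it quotes no uniform or
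stability estimate for Monge--Amp\`ere or Hessian equations. Its inputs are
existence theorems for smooth data, the H\"ormander--Tian inequality on a torus,
and the basic properties of the Hessian operator. We begin with a subsolution
lemma that involves only smooth functions. We write $|E|=\int_E dV_X$.

\begin{LemA}[Smooth subsolutions]
Let $\chi$ satisfy \eqref{eq:K} and let $A>0$. There is $\eta\in(0,1)$, depending
only on $X,\omega,dV_X,\chi$ and $A$, with the following property. If $g\ge0$,
$\|g\|_\chi\le A$ and $|E|\le\eta$, then there is a uniformly convergent sequence
of smooth functions $\Psi_N:X\to[-1,0]$ such that
\[
\omega+\ddc\Psi_N\ge\tfrac12\omega\ \text{ on }X,\qquad
\liminf_{N\to\infty}\frac{(\omega+\ddc\Psi_N)^n}{dV_X}>g\ \text{ a.e. on }E.
\]
\end{LemA}

The idea is as follows. Given a density of mass $\mu$, solve a smooth
Monge--Amp\`ere equation and truncate the solution at depth $T$. This gives a
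function of size $T\mu^{1/n}$ which is a subsolution outside a set of volume
$e^{-T}$. We apply this to the layers $\{e^k<\log g\le e^{k+1}\}$ one after another,
adding to each layer what was missed at the previous step. Condition \eqref{eq:K}
makes the sizes summable.

Lemma A yields a single estimate, Proposition~\ref{prop:key}: if a supersolution
$u$ lies above a smooth $(\omega,m)$-subharmonic function $v$ outside a set of
small volume, then it lies almost above $v$ everywhere. Taking $v$ constant gives
the first theorem.

\begin{ThmB}[$L^\infty$-estimate]
Let $\chi$ satisfy \eqref{eq:K}, and let $f\ge0$ with $\|f^{n/m}\|_\chi\le A$.
Every bounded $(\omega,m)$-subharmonic function $u$ with
\[
(\omega+\ddc u)^m\wedge\omega^{n-m}\le f\,dV_X
\]
satisfies $\osc_X u\le C$, where $C$ depends only on $X,\omega,dV_X,m,\chi$ and $A$.
\end{ThmB}

Taking for $v$ a regularization of $u$, or the solution of a nearby smooth
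equation, gives the second.

\begin{ThmC}
Let $\chi$ satisfy \eqref{eq:K}, let $\lambda\ge0$, and let $f\ge0$ with
$f^{n/m}\in L^\chi$ and $\int_Xf\,dV_X>0$. Then \eqref{eq:Hess} has a solution
$(u,c)$ with $u\in\SH_m(X,\omega)\cap C^0(X)$ and $c>0$. Every bounded solution is
continuous, and so is every function $u$ as in Theorem B.
\end{ThmC}

The hypothesis $\int_Xf\,dV_X>0$, implicit in \cite{Fan25}, is necessary for
existence. For $n\ge2$, all three statements remain true if in \eqref{eq:K} we only
require $\int^{+\infty}h^{-n/(n-1)}\,ds<+\infty$; see Remark~\ref{rem:weaker}.

Several ideas are borrowed. Combining an auxiliary Monge--Amp\`ere equation with
exponential integrability goes back to Chen--Cheng \cite{CC21} and
Guo--Phong--Tong \cite{GPT23}. The closest form is in \cite{GL25b}, where the
auxiliary solution is composed with a bounded convex function and the remaining
density is handled by the $L^p$ estimate. The series in Lemma A replaces that
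appeal to the $L^p$ estimate. It is modelled on Yano's extrapolation argument
\cite{Yan51} and on the usual proof of the open mapping theorem. The gluing of
local subsolutions is from \cite{GL23}, and the use of Monge--Amp\`ere subsolutions
for Hessian equations is from \cite{DK14}. The comparison function in
Proposition~\ref{prop:key} is the one in Fang's stability theorem. Finally,
Lemma~\ref{lem:comp} is a variant of the weak comparison principle of
Ko{\l}odziej--Nguyen \cite{KN15,KN16,KN25}, for which we include a short proof.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the results we quote and proves the comparison
inequality. Lemma A and Theorem B occupy Section~\ref{sec:unif}, and Theorem C is
deduced in Section~\ref{sec:weak}.

\section{Preliminaries}\label{sec:prelim}

We write $\ddc=2i\partial\bar\partial$, $\omega_u=\omega+\ddc u$ and
\[
H(u)=\omega_u^m\wedge\omega^{n-m}.
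\]
We fix $\kappa\in(0,1]$ with $\omega^n\ge\kappa\,dV_X$. Unless otherwise stated,
$C$ denotes a positive constant depending only on $X,\omega,dV_X$ and $m$.

\subsection{\texorpdfstring{$(\omega,m)$}{(omega,m)}-subharmonic functions}

A real $(1,1)$-form $\gamma$ is \emph{$m$-positive} if
$\gamma^k\wedge\omega^{n-k}\ge0$ for $1\le k\le m$. By G{\aa}rding \cite{Gar59},
these forms make up a convex cone containing the semipositive forms, and
$\gamma_1\wedge\dots\wedge\gamma_m\wedge\omega^{n-m}\ge0$ whenever all $\gamma_i$
are $m$-positive. In particular,
\begin{equation}\label{eq:mono}
(\gamma+\gamma')^m\wedge\omega^{n-m}\ge\gamma^m\wedge\omega^{n-m}
\qquad\text{for $m$-positive }\gamma,\gamma'.
\end{equation}
If $\gamma$ is $l$-positive and $1\le k\le l\le n$, Maclaurin's inequality gives
\begin{equation}\label{eq:Mac}
\gamma^l\wedge\omega^{n-l}=F\,dV_X\quad\Longrightarrow\quad
\gamma^k\wedge\omega^{n-k}\ge\kappa F^{k/l}\,dV_X .
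\end{equation}
We also need the following bound on the pointwise norm of the powers of an
$m$-positive form (cf.\ \cite[Section 2]{KN16}):
\begin{equation}\label{eq:powers}
|\gamma^k|_\omega\,\omega^n\le C\,\gamma^k\wedge\omega^{n-k},\qquad 0\le k\le m-1.
\end{equation}
To check it, let $x\in\R^n$ be the vector of eigenvalues of $\gamma$, let $x^{(i)}$
be $x$ with its $i$-th entry deleted, and let $\sigma_k$ be the elementary
symmetric functions. G{\aa}rding's inequality gives $\sigma_k(x^{(i)})\ge0$ for
$k\le m-1$, and $\sum_i\sigma_k(x^{(i)})=(n-k)\sigma_k(x)$. Hence
\[
|x_i|\,\sigma_{k-1}(x^{(i)})=|\sigma_k(x)-\sigma_k(x^{(i)})|\le n\,\sigma_k(x).
\]
Induction on $k$, applied to the $(m-1)$-positive vector $x^{(i)}$, gives
$|x_{i_1}\cdots x_{i_k}|\le n^k\sigma_k(x)$ for distinct indices. This is
\eqref{eq:powers}.

Let $\SH_m(X,\omega)$ be the class of $(\omega,m)$-subharmonic functions on $X$, as
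in \cite{KN16,Fan25}. Its members are upper semicontinuous and integrable, and it
is closed under uniform limits. A smooth function $u$ belongs to it exactly when
$\omega_u$ is $m$-positive. For bounded $u\in\SH_m(X,\omega)$, the positive measure
$H(u)$ is defined in \cite{KN23}. We use the following basic properties.

\begin{prop}\label{prop:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $\{u\in\SH_m(X,\omega):\sup_Xu=0\}$ is relatively compact, hence
bounded, in $L^1(X)$.
\item Every $u\in\SH_m(X,\omega)$ is the pointwise limit of a decreasing sequence
of smooth functions $u_j\in\SH_m(X,\omega)$.
\item If $u$ is bounded, then $H(u_j)\to H(u)$ weakly for every such sequence.
\item In a coordinate ball $\Omega$, a bounded function which is $m$-subharmonic
with respect to $\omega$ is quasi-continuous: it has continuous restriction to
$\Omega\setminus U$ for open sets $U$ of arbitrarily small capacity
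\[
\operatorname{cap}_m(U)=\sup\Bigl\{\int_U(\ddc v)^m\wedge\omega^{n-m}:
v\text{ is $m$-subharmonic in }\Omega,\ -1\le v\le0\Bigr\}.
\]
\end{enumerate}
\end{prop}

For (a) and (b), see \cite[Lemmas 3.3 and 3.20]{KN16} or \cite[Section 1]{GL25a}.
For (c) and (d), see \cite[Lemma 5.1 and Theorem 4.9]{KN23}; the version of (c) on
$X$ is also stated in \cite[Proposition 2.3]{KN25}.

\subsection{Equations with smooth data}

\begin{thm}[Yau \cite{Yau78}, Tian \cite{Tia87}]\label{thm:Yau}
Let $(Y,\beta)$ be a compact connected K\"ahler manifold of dimension $n$. For
every smooth $G>0$ there is a smooth function $v$ with
\[
\beta+\ddc v>0,\qquad\sup_Yv=0,\qquad
(\beta+\ddc v)^n=\frac{\int_Y\beta^n}{\int_YG\beta^n}\,G\beta^n .
\]
There are $\alpha,C_Y>0$, depending only on $(Y,\beta)$, such that
$\int_Ye^{-\alpha v}\beta^n\le C_Y$ for every smooth $v$ with the first two
properties.
\end{thm}

\begin{thm}[Sz\'ekelyhidi \cite{Sze18}, Zhang \cite{Zha17}]\label{thm:smooth}
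If $f$ is smooth and positive and $\lambda\ge0$, then \eqref{eq:Hess} has a
solution $(u,c)$ with $u\in\SH_m(X,\omega)$ smooth, $\sup_Xu=0$ and $c>0$.
\end{thm}

For $\lambda>0$ this is derived from the estimates of \cite{Sze18} in \cite{KN16};
see also the proof of \cite[Theorem 1.7]{GL25a}. In that case one solves with
$c=1$ and then subtracts $\sup_Xu$.

\subsection{A weak comparison principle}

\begin{lem}\label{lem:comp}
For every $\varepsilon\in(0,1)$ there is $s>0$ with the following property. Let
$u\in\SH_m(X,\omega)$ be bounded, and let $\phi$ be a smooth function such that
$\omega_\phi-\varepsilon\omega$ is $m$-positive and $\phi\le u+s$. Then
\[
\int_X(\phi-u)_+^2\,H(\phi)\le2^{m+1}\int_X(\phi-u)_+^2\,H(u).
\]
\end{lem}

\begin{proof}
Suppose first that $u$ is smooth. Put $w=\phi-u$ and, for $0\le t\le1$,
\[
\gamma_t=(1-t)\omega_u+t\omega_\phi,\qquad
S_t=\gamma_t^{m-1}\wedge\omega^{n-m},\qquad
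I(t)=\int_Xw_+^2\,\gamma_t^m\wedge\omega^{n-m}.
\]
The function $w_+^3$ is $C^2$ and $dw\wedge d^cw\wedge S_t\ge0$. By Stokes'
theorem,
\[
I'(t)=m\int_Xw_+^2\,\ddc w\wedge S_t
\le\frac m3\int_X\ddc(w_+^3)\wedge S_t=\frac m3\int_Xw_+^3\,\ddc S_t .
\]
Since $d\gamma_t=d\omega$, we have $\ddc S_t=\sum_{k<m}\gamma_t^k\wedge\Theta_k$
with smooth forms $\Theta_k$ depending only on $\omega$ and $m$. For
$t\le\frac12$, the form
$2\gamma_{1/2}-(\gamma_t+\frac\varepsilon2\omega)=\gamma_{1-t}-\frac\varepsilon2\omega$
is $m$-positive. So \eqref{eq:powers}, the binomial formula and \eqref{eq:mono}
give
\[
\ddc S_t\le C\sum_{k<m}\gamma_t^k\wedge\omega^{n-k}
\le C\Bigl(\frac2\varepsilon\Bigr)^m
\Bigl(\gamma_t+\frac\varepsilon2\omega\Bigr)^m\wedge\omega^{n-m}
\le C\Bigl(\frac4\varepsilon\Bigr)^m\gamma_{1/2}^m\wedge\omega^{n-m}.
\]
Choose $s$ so that $\frac m3C(4/\varepsilon)^ms=1$. As $w\le s$, we get
$I'(t)\le I(\frac12)$ on $[0,\frac12]$, whence $I(\frac12)\le2I(0)$. Moreover
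$I(1)\le2^mI(\frac12)$ by \eqref{eq:mono}. Thus $I(1)\le2^{m+1}I(0)$, as required.

In general, take smooth $u_j\in\SH_m(X,\omega)$ decreasing to $u$, and put
$W=(\phi-u)_+^2\le s^2$. The smooth case gives
\[
\int_X(\phi-u_j)_+^2\,H(\phi)\le2^{m+1}\int_XW\,H(u_j),
\]
and the left side tends to $\int_XW\,H(\phi)$. On a coordinate ball carrying a
bounded smooth function $\rho$ with $\ddc\rho\ge\omega$, the measures
$H(u_j)\le(\ddc(\rho+u_j))^m\wedge\omega^{n-m}$ are bounded by a fixed multiple of
$\operatorname{cap}_m$. Cover $X$ by finitely many such balls and apply
Proposition~\ref{prop:basic}(d) to $\rho+u$. For every $r>0$ we find an open set
$U\subset X$ such that $u|_{X\setminus U}$ is continuous and $\int_UH(u_j)\le r$
for all $j$. The function $W\one_{X\setminus U}$ is upper semicontinuous, so
Proposition~\ref{prop:basic}(c) yields
\[
\limsup_j\int_XW\,H(u_j)\le\int_XW\,H(u)+s^2r .
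\]
Letting $r\to0$ finishes the proof.
\end{proof}

\subsection{Orlicz spaces}

\begin{defi}
A \emph{weight} is a convex increasing function $\chi:[0,\infty)\to[0,\infty)$
which vanishes exactly at $0$. The space $L^\chi$ consists of the measurable
functions $g$ for which
\[
\|g\|_\chi=\inf\Bigl\{r>0:\int_X\chi(|g|/r)\,dV_X\le\chi(1)\Bigr\}
\]
is finite.
\end{defi}

Jensen's inequality gives $\|g\|_{L^1}\le\|g\|_\chi$. For integers $k\ge1$, set
\[
M_k=\exp(e^k),\qquad\tau_k=e^k\Bigl(\frac{M_k}{\chi(M_k)}\Bigr)^{1/n}.
\]
The only consequence of \eqref{eq:K} that we need is
\begin{equation}\label{eq:sum}
\sum_k\tau_k<+\infty .
\end{equation}
Indeed, $\chi(t)/t$ is nondecreasing. Comparing its values at $M_k$ and at
$t=\exp(e^s)-3$, we obtain from \eqref{eq:K} that, for large $k$,
\begin{equation}\label{eq:tau}
\tau_k\le\frac{2e}{h(s)}\qquad\text{for all }s\in[k-1,k].
\end{equation}
Integrating in $s$ and summing gives \eqref{eq:sum}.

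\section{Uniform \texorpdfstring{$L^\infty$}{L-infinity}-estimates}\label{sec:unif}

\subsection{Subsolutions outside a small set}

\begin{lem}\label{lem:step}
There is a constant $C_0$, depending only on $X,\omega$ and $dV_X$, with the
following property. Let $\mu>0$, $T\ge1$, and let $g\ge0$ with
$\int_Xg\,dV_X\le\mu$. Then there is a smooth function $\psi:X\to[-1,0]$ such that
$\omega_\psi\ge0$ on $X$ and
\[
\bigl(C_0T\mu^{1/n}\,\omega_\psi\bigr)^n\ge g\,dV_X
\]
outside a set of volume at most $e^{-T}$.
\end{lem}

\begin{proof}
We may assume $\mu=1$. It is enough to obtain an exceptional set of volume at most
$Ce^{-T}$ with $C\ge1$, since we can then replace $T$ by $T+\log C\le(1+\log C)T$.

Cover $X$ by balls $B_1,\dots,B_L$, each of the form $\{|z|<1\}$ in a chart
$\{|z|<3\}$. Fix smooth functions $\rho_i:X\to[-2,1]$ with $\rho_i=-2$ on $B_i$
and $\rho_i=1$ outside $\{|z|<2\}$. Fix $C_1\ge3$ with $\ddc\rho_i\ge-C_1\omega$
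for all $i$. We view each chart as an open subset of the torus
$Y=\C^n/(8\Z)^{2n}$, with the flat metric $\beta=\ddc|z|^2$. On $B_i$, the forms
$\beta^n$ and $dV_X$ are comparable.

\emph{Step 1: solving.} Fix $i$. Approximate the function
$\one_{B_i}\,g\,dV_X/\beta^n$ within $e^{-T}$ in $L^1(Y,\beta^n)$ by a smooth
nonnegative function, and add $1$. This gives a smooth $G>0$ with
$\int_YG\beta^n\le C$. By Chebyshev's inequality, $G\beta^n\ge g\,dV_X$ on $B_i$
outside a set of volume at most $Ce^{-T}$. Take $v$ and $\alpha$ from
Theorem~\ref{thm:Yau}, and put
\[
p_i=\frac{\alpha}{T}\,(v+|z|^2-9)\qquad\text{on }\{|z|<3\}.
\]
This function is smooth, negative and plurisubharmonic, and
$CT^n(\ddc p_i)^n\ge G\beta^n$. On $\{p_i\le-1\}$ we have
$-\alpha v\ge T-9\alpha$, so $|B_i\cap\{p_i\le-1\}|\le Ce^{-T}$. Therefore
\begin{equation}\label{eq:local}
p_i>-1\qquad\text{and}\qquad CT^n(\ddc p_i)^n\ge g\,dV_X
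\end{equation}
on $B_i$, outside a set of volume at most $Ce^{-T}$.

\emph{Step 2: truncating.} Fix a smooth convex function $\theta$ on $\R$ with
$\theta(t)=|t|$ for $|t|\ge1$, and form the regularized maximum
\[
q_i=\tfrac12\bigl(p_i+\rho_i+\theta(p_i-\rho_i)\bigr).
\]
It equals $1$ where $|z|\ge2$, so it extends by $1$ to a smooth function on $X$.
Since $|\theta'|\le1$ and $\theta''\ge0$, we have $-2\le q_i\le1$ and
$\ddc q_i\ge-C_1\omega$. Also $q_i=p_i$ on the open set $B_i\cap\{p_i>-1\}$. Hence
\[
\psi=\frac1{LC_1}\sum_{i=1}^L(q_i-1)
\]
takes values in $[-1,0]$ and satisfies $\omega_\psi\ge0$ on $X$, while
$LC_1\,\omega_\psi\ge\ddc p_i$ on $B_i\cap\{p_i>-1\}$. The lemma now follows from
\eqref{eq:local}.
\end{proof}

\subsection{The subsolution lemma}

\begin{proof}[Proof of Lemma A]
After dividing $g$ by $A$, we may assume $\|g\|_\chi\le1$; we must then obtain the
lower bound $Ag$ in place of $g$. Put
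\[
D_k=\{M_k<g\le M_{k+1}\},\qquad b_k=\int_{D_k}g\,dV_X,\qquad
d_k=\int_{D_k}\chi(g)\,dV_X .
\]
Then $\sum_kd_k\le\chi(1)$. Since $\chi(t)/t$ is nondecreasing,
$e^kb_k^{1/n}\le\tau_kd_k^{1/n}$. So the numbers
\[
a_k=2C_0\,e^{k+1}A^{1/n}\,(M_k^{-1}+b_k)^{1/n}
\]
satisfy
\begin{equation}\label{eq:tail}
\sum_{k\ge j}a_k\le2eC_0A^{1/n}\sum_{k\ge j}
\bigl(e^kM_k^{-1/n}+\tau_kd_k^{1/n}\bigr).
\end{equation}
By \eqref{eq:sum} and $d_k\le\chi(1)$, we can fix $j\ge1$, independently of $g$,
such that $\sum_{k\ge j}a_k\le\frac12$. Set $\eta=M_j^{-2}$.

Starting from $E_j=E$, we construct sets $E_k$ with $|E_k|\le M_k^{-2}$ for all
$k\ge j$. Given $E_k$, put
\[
g_k=g\,\one_{D_k}+M_k\one_{E_k},\qquad\text{so that}\qquad
\int_Xg_k\,dV_X\le b_k+M_k^{-1}.
\]
Apply Lemma~\ref{lem:step} to $Ag_k$ with $T=2e^{k+1}$. We get a smooth function
$\psi_k:X\to[-1,0]$ with $\omega_{\psi_k}\ge0$, and a set $E_{k+1}$ with
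$|E_{k+1}|\le M_{k+1}^{-2}$, such that
\begin{equation}\label{eq:cover}
(a_k\,\omega_{\psi_k})^n\ge Ag_k\,dV_X\qquad\text{on }X\setminus E_{k+1}.
\end{equation}
The functions $\Psi_N=\sum_{k=j}^Na_k\psi_k$ take values in $[-1,0]$, converge
uniformly, and satisfy
\begin{equation}\label{eq:partial}
\omega_{\Psi_N}\ge\tfrac12\omega+a_k\,\omega_{\psi_k}\qquad(j\le k\le N).
\end{equation}

Since $\sum_k|E_k|<\infty$, almost every $x\in E$ lies in only finitely many $E_k$
and has $g(x)<\infty$. For such a point, let $k\ge j$ be the first index with
\[
g(x)\le M_{k+1}\qquad\text{and}\qquad x\notin E_{k+1}.
\]
If $g(x)>M_k$, then $x\in D_k$. If $g(x)\le M_k$, then $x\in E_k$, by minimality
when $k>j$ and because $E_j=E$ when $k=j$. In both cases $g_k(x)\ge g(x)$. By
\eqref{eq:cover} and \eqref{eq:partial},
\[
\omega_{\Psi_N}^n\ge2^{-n}\omega^n+Ag\,dV_X\qquad\text{at }x,\text{ for all }N\ge k.
\qedhere
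\]
\end{proof}

\begin{remark}
The subsolution lemma of \cite{Fan25} follows, with a continuous subsolution. If
$\|g\|_\chi=1$, the set $E=\{g>1/\eta\}$ has volume at most $\eta$. By Fatou's
lemma and the continuity of the Monge--Amp\`ere operator under uniform limits,
$\Psi=\lim\Psi_N$ satisfies $\omega_\Psi^n\ge2^{-n}\kappa\eta\,g\,dV_X$ on all
of $X$. We shall not use this.
\end{remark}

\begin{remark}\label{rem:weaker}
Condition \eqref{eq:K} is used in this paper only to make the right side of
\eqref{eq:tail} small. For $n\ge2$, H\"older's inequality gives
\[
\sum_{k\ge j}\tau_kd_k^{1/n}\le
\chi(1)^{1/n}\Bigl(\sum_{k\ge j}\tau_k^{n/(n-1)}\Bigr)^{(n-1)/n}.
\]
In view of \eqref{eq:tau}, Lemma A and Theorems B and C therefore hold when the
integral condition in \eqref{eq:K} is replaced by
$\int^{+\infty}h^{-n/(n-1)}\,ds<+\infty$. This covers
\[
\chi(t)\sim t(\log t)^n(\log\log t)^p,\qquad p>n-1,
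\]
whereas \eqref{eq:K} requires $p>n$. Guedj and Lu \cite[Section 2.2]{GL25b} asked
whether \eqref{eq:K} is optimal for the Monge--Amp\`ere equation. They showed that
$p>n-1$ suffices for radial functions, and gave an unbounded radial example with
$p=n-1$. Thus the radial range of exponents is valid without any symmetry.
\end{remark}

\subsection{Estimates for Hessian equations}

For $A>0$, let $\mathcal S_A$ be the set of bounded functions
$u\in\SH_m(X,\omega)$ such that $H(u)\le f\,dV_X$ for some $f\ge0$ with
$\|f^{n/m}\|_\chi\le A$.

\begin{prop}\label{prop:key}
Let $A>0$ and $0<\delta<1$. There is $\eta>0$, depending only on
$X,\omega,dV_X,m,\chi,A$ and $\delta$, such that for every $u\in\mathcal S_A$ and
every smooth $v\in\SH_m(X,\omega)$,
\[
|\{u<v\}|\le\eta\quad\Longrightarrow\quad
u\ge v-\delta\,(1+\osc_Xv)\ \text{ on }X.
\]
\end{prop}

\begin{proof}
Put $K=2^{m+1}/(\kappa\delta^m)$, and let $\eta$ be given by Lemma A for the bound
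$K^{n/m}A$. Apply that lemma to $g=(Kf)^{n/m}$ and $E=\{u<v\}$, and set
\[
\phi_N=(1-\delta)v+\delta\bigl(\Psi_N+\inf_Xv\bigr).
\]
These functions converge uniformly to a continuous function $\phi$ with
\[
v-\delta(1+\osc_Xv)\le\phi\le v .
\]
Since $\omega_{\phi_N}=(1-\delta)\omega_v+\delta\omega_{\Psi_N}$, the forms
$\omega_{\phi_N}-\frac\delta2\omega$ are $m$-positive, and
$H(\phi_N)\ge\delta^mH(\Psi_N)$ by \eqref{eq:mono}. Using \eqref{eq:Mac} with
$(k,l)=(m,n)$, we obtain
\begin{equation}\label{eq:strict}
F:=\liminf_N\frac{H(\phi_N)}{dV_X}>\delta^m\kappa Kf=2^{m+1}f
\qquad\text{a.e. on }E.
\end{equation}

It suffices to show that $\phi\le u$. Suppose not. Let $s$ be given by
Lemma~\ref{lem:comp} for $\varepsilon=\delta/2$, and choose $t\ge0$ with
$0<\sup_X(\phi-t-u)<s$. For large $N$, that lemma applies to $u$ and $\phi_N-t$.
The functions $(\phi_N-t-u)_+^2$ converge uniformly to $W=(\phi-t-u)_+^2$, and
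$f\in L^1$. So Fatou's lemma gives
\[
\int_{\{W>0\}}WF\,dV_X\le2^{m+1}\int_XWf\,dV_X<+\infty .
\]
But $\{W>0\}=\{u<\phi-t\}$ is a nonempty open subset of $E$, so this contradicts
\eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $\sup_Xu=0$. Then $\int_X|u|\,dV_X\le C$ by
Proposition~\ref{prop:basic}(a). Take $\eta$ from Proposition~\ref{prop:key} with
$\delta=\frac12$, and let $v$ be the constant $-C/\eta$. Chebyshev's inequality
gives $|\{u<v\}|\le\eta$. Hence $u\ge-C/\eta-\frac12$.
\end{proof}

\section{Weak solutions}\label{sec:weak}

\subsection{Stability}

The following qualitative statement is all that Theorem C requires.

\begin{coro}\label{cor:stab}
Let $A,R>0$ and $0<\varepsilon<1$. There is $r>0$ such that for every
$u\in\mathcal S_A$ and every smooth $v\in\SH_m(X,\omega)$ with $\osc_Xv\le R$,
\[
\int_X(v-u)_+\,dV_X\le r\quad\Longrightarrow\quad v\le u+\varepsilon\ \text{ on }X.
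\]
\end{coro}

\begin{proof}
Put $\delta=\varepsilon/(2+R)$, take $\eta$ from Proposition~\ref{prop:key}, and
set $r=\delta\eta$. Then $|\{u<v-\delta\}|\le\eta$, so
$u\ge v-\delta-\delta(1+R)=v-\varepsilon$.
\end{proof}

\subsection{Continuity and existence of solutions}

\begin{proof}[Proof of Theorem C]
\emph{Continuity.} A bounded solution of \eqref{eq:Hess} lies in some
$\mathcal S_A$, because $ce^{\lambda u}$ is bounded. So let $u\in\mathcal S_A$, and
take smooth $v_j\in\SH_m(X,\omega)$ decreasing to $u$. Then
$\osc_Xv_j\le\sup_Xv_1-\inf_Xu$ and $v_j\to u$ in $L^1$. By
Corollary~\ref{cor:stab} the convergence is uniform. Hence $u$ is continuous.

\emph{Smooth approximate solutions.} Put $g=f^{n/m}$ and $A=\|g\|_\chi>0$. For each
$j$, the function $\min(g,j)$ is an almost everywhere limit of smooth functions
with values in $(0,j+1]$. By bounded convergence, there is a smooth $g_j>0$ with
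\[
\|g_j-\min(g,j)\|_{L^1}\le1/j,\qquad\int_X\chi(g_j/A)\,dV_X\le2\chi(1).
\]
Then $\|g_j\|_\chi\le2A$ by convexity. The functions $f_j=g_j^{m/n}$ tend to $f$
in $L^1$, since $|f_j-f|\le|g_j-g|^{m/n}$. Theorem~\ref{thm:smooth} provides smooth
$u_j\in\SH_m(X,\omega)$ and $c_j>0$ with
\begin{equation}\label{eq:approx}
H(u_j)=c_je^{\lambda u_j}f_j\,dV_X,\qquad\sup_Xu_j=0 .
\end{equation}
By Proposition~\ref{prop:basic}(a), we may pass to a subsequence along which $u_j$
converges in $L^1$ and almost everywhere to an integrable function $u$, and
$f_j\to f$ almost everywhere.

\emph{The constants $c_j$ are bounded.} By \eqref{eq:Mac} with $(k,l)=(1,m)$,
Stokes' theorem and Proposition~\ref{prop:basic}(a),
\[
\kappa\,c_j^{1/m}\int_X(e^{\lambda u_j}f_j)^{1/m}\,dV_X
\le\int_X\omega_{u_j}\wedge\omega^{n-1}
=\int_X\omega^n+\int_Xu_j\,\ddc(\omega^{n-1})\le C .
\]
By Fatou's lemma, the lower limit of the integral on the left is at least
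$\int_X(e^{\lambda u}f)^{1/m}\,dV_X>0$. So $(c_j)$ is bounded, and we may assume
$c_j\to c\ge0$.

\emph{Passage to the limit.} Since $e^{\lambda u_j}\le1$, all the $u_j$ lie in one
class $\mathcal S_{A'}$. By Theorem B they are uniformly bounded.
Corollary~\ref{cor:stab}, applied to the pairs $(u_j,u_k)$, shows that $(u_j)$ is a
Cauchy sequence in $C^0(X)$. We may therefore take $u$ to be its uniform limit,
which belongs to $\SH_m(X,\omega)\cap C^0(X)$. After a further extraction,
$\|u_j-u\|_\infty\le2^{-j}$. Then $u_j+3\cdot2^{-j}$ decreases to $u$, so
$H(u_j)\to H(u)$ by Proposition~\ref{prop:basic}(c). Letting $j\to\infty$ in
\eqref{eq:approx} gives
\[
H(u)=c\,e^{\lambda u}f\,dV_X .
\]
Finally, apply Lemma~\ref{lem:comp} with $\varepsilon=\frac12$ to the constant
function $\phi=\inf_Xu+s$. Its left side, $\int_X(\phi-u)_+^2\,\omega^n$, is
positive. Hence $H(u)\ne0$, and $c>0$.
\end{proof}

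\end{document}
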